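# Counting benzel tilings with both kinds of stones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant, Foster, Li, Propp and Young counted the tilings of the $(a,b)$-benzel, $a+b\equiv2\pmod 3$, that use neither left stones nor vertical bones. We remove the ban on left stones for every benzel. A determinant counts the tilings according to the number of tiles of each kind. Its lowest-order term is a product that extends and refines their formula. The total count is an explicit product times a Hankel determinant of order $|a-b|$; orders $0$ and $1$ are the cases solved by Byun, Ciucu and Lee. For the first two nontrivial diagonals we also allow vertical bones, which answers Problems 6 and 15–18 of Propp.

## 1. Background and results

Cells of the hexagonal grid are triples $(i,j,k)\in\mathbb Z^3$ with $i+j+k=1$, centred at $i+j\omega+k\omega^2$, where $\omega=(-1+\sqrt{-3})/2$. Propp's $(a,b)$-*benzel* [P] consists of the cells with
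$$1-a\le j-i,\ k-j,\ i-k\le b-1 .$$
A *right stone* is a translate of $\{(1,0,0),(0,1,0),(0,0,1)\}$, and a *left stone* is a right stone turned by $180^\circ$. A *bone* consists of three consecutive collinear cells, and is vertical, rising or falling. A *two-bone tiling* is a tiling by stones and bones with no vertical bone.

It suffices to consider $2\le a\le b\le 2a-2$ [P]. If $a+b\equiv1\pmod3$, there is exactly one tiling [DLPY]. In all other cases
$$(a,b)=(2s+t+\varepsilon,\ s+2t+\varepsilon),\qquad 1\le s\le t,\quad \varepsilon\in\{0,1\},$$
where $\varepsilon=1$ exactly when $a+b\equiv 2\pmod 3$. Put
$$d=t-s=b-a,\qquad N=s+t,\qquad \Pi(s,e)=\prod_{1\le i\le j<e}\frac{2s+i+j}{i+j}.$$

### Previous results

* For $\varepsilon=1$, there are $2^ss!\,\Pi(s,d+1)$ two-bone tilings without left stones. This is the main theorem of [DFLPY], in the form obtained in its Section 4.
* For $\varepsilon=0$ and $d\le1$, there are $2^ss!$ two-bone tilings without right stones [DLPY].
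* The total number of two-bone tilings was found for $s=1$ in [DFLPY]. Byun, Ciucu and Lee [BCL] found it for $d\le1$, solving Propp's Problems 8–11.

I know of no earlier formula for the total when $s,d\ge2$, and of no published solution to Problems 6 and 15–18 of [P].

### New results

Give right stones weight $1$ and left stones weight $\ell$. If $\varepsilon=0$, give falling bones weight $\beta$ and rising bones weight $\gamma$. If $\varepsilon=1$, interchange these two weights. Let $Z(\ell,\beta,\gamma)$ be the sum, over two-bone tilings, of the product of the tile weights.

**Theorem 1 (all weights).** Define power series in $u$ by
$$x=\frac{u(1-\beta u)}{1+\ell u/\beta},\qquad y=\frac{u(1+\gamma u)}{1-\ell u/\gamma},\qquad G_0=\frac{1+\ell u/\beta}{1-\ell u/\gamma},\qquad G_1=\frac yx,$$
and re-expand them in powers of $x$. Then
$$Z=(\beta\gamma)^{st}\det_{0\le i,j<s}\Big([x^{t+i}]\,G_\varepsilon y^j\Big).$$

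**Theorem 2 (fewest left stones).** The least number of left stones in a two-bone tiling is $(1-\varepsilon)s$, and
$$[\ell^{(1-\varepsilon)s}]Z=s!\,(\beta+\gamma)^s(\beta\gamma)^{3\binom s2+\varepsilon s}(\beta^2\gamma)^{sd}\;\Pi(s,d+\varepsilon).$$

At $\beta=\gamma=1$, the case $\varepsilon=1$ is the main theorem of [DFLPY], and the case $\varepsilon=0$, $d\le1$ is the count from [DLPY].

For the next result, put
$$\rho_r=\frac{4^\varepsilon(2r+1)\,(r+\varepsilon)!\,(4r+\varepsilon)!\,(4r+2+\varepsilon)!}{(3r+\varepsilon)!\,(3r+1+\varepsilon)!\,(3r+2+\varepsilon)!},\qquad
\sigma_j=\frac{(2s+2j+1+\varepsilon)!\,(4s+2j+\varepsilon)!}{j!\,(s+j+\varepsilon)!\,(2s+j)!\,(3s+j+\varepsilon)!}.$$

**Theorem 3 (any number of left stones).** The number of two-bone tilings of the $(a,b)$-benzel is
$$2^{st}\,s!^{\,d}\prod_{r=0}^{s-1}\rho_r\prod_{j=0}^{d-1}\sigma_j\cdot\det_{0\le i,j<d}\left(\frac{(s+\varepsilon+i+j-1)!!}{(3s+\varepsilon+i+j+1)!!}\right).\tag{1}$$
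More generally,
$$Z(\beta\gamma,\beta,\gamma)=(\beta\gamma)^{st}(\beta+\gamma)^{s^2}\prod_{r=0}^{s-1}\rho_r\prod_{j=0}^{d-1}\sigma_j\cdot\det_{0\le i,j<d}\int_0^1\xi^{s+\varepsilon+i+j}(1-\xi)^s(\beta+\gamma\xi)^s\,d\xi .\tag{2}$$

Thus each diagonal $b-a=d$ has a closed formula with at most $d!$ product terms. For the $(8,10)$-benzel, (2) gives
$$16\cdot3\cdot140\cdot5040\cdot\Big(\tfrac8{105}\cdot\tfrac8{315}-\tfrac1{24^2}\Big)=6736=2^4\cdot421,$$
which agrees with Propp's table.

Taking $\gamma=1/\beta$ in (2) gives a further consequence. In a uniformly random two-bone tiling with $a=b$, the number of rising bones minus the number of falling bones is distributed as a sum of $s^2$ independent uniform signs.

Now let $s=1$. Let $Y_{\varepsilon,t}(\ell)$ count the tilings of the $(t+2+\varepsilon,\,2t+1+\varepsilon)$-benzel by **all five** kinds of tile, with weight $\ell$ for each left stone.

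**Theorem 4 (vertical bones allowed).** Put
$$V=\frac{1+\ell u}{1-u},\qquad \tau=\frac u{V^2},\qquad \theta=\frac{(1+\ell)u}{1-2u-\ell u^2}.$$
Then
$$1+\sum_{t\ge1}Y_{0,t}\tau^t=\frac{V^2(V-3u)}{1-\theta^3},\qquad 1+\sum_{t\ge1}Y_{1,t}\tau^t=\frac{V^3(1+3u+uV)}{1-\theta^3}.$$

**Corollary 5.**

(a) For $n\ge5$, the $(n,2n-3)$-benzel has $\dfrac{(3n+3)(3n-7)!}{(n-5)!\,(2n-1)!}$ tilings by right stones and bones. This is Propp's Problem 6.

(b) If $\ell\in\mathbb Z$ and a prime $p$ divides $\ell+1$, then $t\mapsto Y_{\varepsilon,t}(\ell)$, for $t\ge2$, extends continuously to $\mathbb Z_p$.

(c) The numbers of all tilings of the $(n,2n-3)$-benzel ($n\ge4$) and of the $(n,2n-4)$-benzel ($n\ge5$) are $2$-adically continuous in $n$. This remains true if every stone has weight $3$. These are Propp's Problems 15–18.

We do not enumerate tilings with vertical bones when $s\ge2$.

## 2. Proof of Theorem 1

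### Rows

Record a cell by $(i,h)$, where $h=j-k$, so that $i+h$ is odd. The benzel is given by
$$1-b\le h\le a-1,\qquad |3i-1|\le m(h):=\min(2a-2+h,\ 2b-2-h).$$
Since $3i-1\equiv m(h)\pmod 2$, the values of $i$ in a row depend only on $m(h)$. Call the row $A_n$, $B_n$ or $C_n$ when $m(h)=3n-2$, $3n-1$ or $3n$, respectively. Each of these rows has $n$ cells:
$$A_n,\ C_n:\quad i=1-n,\,3-n,\dots,n-1;\qquad\qquad B_n:\quad i=2-n,\,4-n,\dots,n .$$
From the bottom up to the *middle row* $h=b-a$, the rows are
$$\begin{aligned}&B_s,\,C_s,\,A_{s+1},\,B_{s+1},\,C_{s+1},\dots,C_{N-1},\,A_N&&(\varepsilon=0),\\ &C_s,\,A_{s+1},\,B_{s+1},\,C_{s+1},\dots,A_N,\,B_N,\,C_N&&(\varepsilon=1).\end{aligned}$$
From the top down to the middle row we get the same lists with $t$ in place of $s$. Reflection in the middle row preserves the two kinds of stone and interchanges rising and falling bones.

### Paths

We use the counting argument behind the compression method of [DFLPY], which those authors attribute to Pak. Every permitted tile has one cell in each of three consecutive rows. The row lengths therefore determine, inductively, how many tiles *start* (have their lowest cell) in each row.

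*Case $\varepsilon=0$.* In the lower half, the numbers of tiles starting in $A_n,B_n,C_n$ are $n-s,\ s,\ 0$. So no tile ends in $B_n$, and the tiling matches $B_n$ with $C_n$. The adjacency graph between these two rows is a path, so the matching is forced.

Number the cells of each row $0,\dots,n-1$ from the right. The pair $\{B_n(p),C_n(p)\}$ is completed to a tile by one of
$$A_n(p),\qquad A_n(p-1),\qquad A_{n+1}(p+1),\qquad A_{n+1}(p).$$
These give a right stone, a falling bone, a falling bone and a left stone, respectively. In the last three cases, draw an arrow from $(n,p)$ to the index of the completing cell.

*Case $\varepsilon=1$.* The numbers of tiles starting in $A_n,B_n,C_n$ are $n-s,\ 0,\ s$, so $B_n$ is matched with $A_n$. Number the cells from the left. The pair $\{A_n(p),B_n(p)\}$ is completed by one of
$$C_n(p),\qquad C_n(p+1),\qquad C_{n-1}(p-1),\qquad C_{n-1}(p).$$
These give a right stone, a rising bone, a rising bone and a left stone. In the last three cases, draw an arrow from the index of the completing cell to $(n,p)$.

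In both cases the arrows and their weights are
$$(n,p)\xrightarrow{\ \beta\ }(n,p-1),\qquad (n,p)\xrightarrow{\ \beta\ }(n+1,p+1),\qquad (n,p)\xrightarrow{\ \ell\ }(n+1,p).\tag{3}$$
For $s<n<N$, a vertex $(n,p)$ either carries a right stone and no arrows, or has exactly one incoming and one outgoing arrow. The tiles starting below the middle row thus correspond bijectively to $s$ vertex-disjoint paths in the region $p\ge0$. They run from $(s,0),\dots,(s,s-1)$ to $\{N\}\times I$ for some $I\subset\{0,\dots,N-1\}$. Steps within level $N$ are allowed exactly when $\varepsilon=1$.

The set $I$ records the middle cells that these tiles cover (if $\varepsilon=0$) or leave uncovered (if $\varepsilon=1$). No tile starts in the row just below the middle, so no tile crosses the middle row. A tiling is therefore a pair of such path families. The upper family has $t$ paths, has $\gamma$ in place of $\beta$, and has end set $I^c$.

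### Determinants

Define linear operators on polynomials in $w$ by
$$Hw^p=\sum_{r=0}^p\beta^{p-r}w^r,\qquad Dw^p=(\beta w+\ell)w^p .$$
The total weight of paths from $(s,i)$ to $(N,p)$ is $[w^p]H^\varepsilon(DH)^tw^i$. The graph (3) is planar and acyclic, and disjoint paths keep their order. By the Lindström–Gessel–Viennot lemma [GV], the lower families have total weight
$$\det\big([w^p]H^\varepsilon(DH)^tw^i\big)_{0\le i<s,\ p\in I}.$$

Put $K_{np}=[w^p]H^\varepsilon(DH)^n1$, and define $K'$ in the same way with $\gamma$ for $\beta$. We regard both as lower triangular $N\times N$ matrices indexed from $0$, and write $K[J,I]$ for the minor with rows $J$ and columns $I$. Since $(DH)^i1$ has leading term $\beta^iw^i$, row operations give
$$Z=\beta^{-\binom s2}\gamma^{-\binom t2}\sum_I K[\{t,\dots,N-1\},I]\ K'[\{s,\dots,N-1\},I^c].$$
Let $\tilde K_{np}=(-1)^{n+p}K'_{np}$. By Jacobi's complementary minor identity, the last factor is $\gamma^{\binom N2}\tilde K^{-1}[I,\{0,\dots,s-1\}]$. Cauchy–Binet now gives
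$$Z=\beta^{-\binom s2}\gamma^{\binom N2-\binom t2}\,(K\tilde K^{-1})[\{t,\dots,N-1\},\{0,\dots,s-1\}].\tag{4}$$

It remains to compute $K\tilde K^{-1}$. We have $H1=1$ and
$$H\frac1{1-uw}=\frac1{(1-\beta u)(1-uw)},\qquad D\frac1{1-uw}=\frac{\beta+\ell u}{u(1-uw)}-\frac\beta u .$$
Hence $F=(u/x)/(1-uw)$ satisfies $F=1+(x/\beta)HDF$, so $F=\sum_n(x/\beta)^nH(DH)^n1$. Applying $H^{-1}$ when $\varepsilon=0$, we obtain
$$\sum_{n\ge0}\beta^{-n}K_{np}x^n=g_\varepsilon u^p,\qquad g_0=1+\ell u/\beta,\quad g_1=u/x.\tag{5}$$
The substitution $(\beta,u)\mapsto(\gamma,-u)$ sends $x$ to $-y$. Therefore
$$\sum_{j\ge0}\gamma^{-j}\tilde K_{jp}y^j=\tilde g_\varepsilon u^p,\qquad \tilde g_0=1-\ell u/\gamma,\quad \tilde g_1=u/y .$$
Multiply this by $G_\varepsilon=g_\varepsilon/\tilde g_\varepsilon$ and compare with (5). The result is
$$(K\tilde K^{-1})_{nj}=\beta^n\gamma^{-j}\,[x^n]G_\varepsilon y^j .$$
Substituting in (4) and using $\binom N2=\binom s2+\binom t2+st$ proves the theorem. ∎

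In the next two sections all weights are positive. Since $Z\ge0$, we may then ignore the signs of determinants.

## 3. Proof of Theorem 2

For power series $f_0,\dots,f_{m-1}$, let $W(f_0,\dots,f_{m-1})=|\det([u^n]f_j)_{0\le n,j<m}|$. This quantity is unchanged if we expand in $x=u+O(u^2)$ instead of $u$. Let $\mathcal L$ be the list of $m=2s+\varepsilon$ series
$$x^j\quad(0\le j<s+\varepsilon),\qquad x^\varepsilon G_\varepsilon y^j\quad(0\le j<s).$$
Theorem 1 says that
$$Z=(\beta\gamma)^{st}\,W(\mathcal L,x^{s+\varepsilon},\dots,x^{t+\varepsilon-1}).\tag{6}$$

**Lemma 6.** Fix $\beta,\gamma>0$ and let $\ell\to0^+$. Then
$$W(\mathcal L)\sim s!\,(\beta+\gamma)^s(\beta\gamma)^{\binom s2}\big(\ell/(\beta\gamma)\big)^{(1-\varepsilon)s}.$$
Moreover, the span of $\mathcal L$ has a basis $\psi_k=u^k+O(u^m)$, $0\le k<m$, such that $\psi_k\to u^k$ coefficientwise.

*Proof.* Let $\varepsilon=1$. At $\ell=0$ the list consists of $1$ and the pairs $(u-\beta u^2)^j$, $(u+\gamma u^2)^j$ for $1\le j\le s$. The top two coefficients of the $j$th pair have determinant $\pm j(\beta+\gamma)(\beta\gamma)^{j-1}$. Block triangularity gives the stated value of $W(\mathcal L)$. This value is nonzero and all these polynomials have degree less than $m$, so the second claim follows by continuity.

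Let $\varepsilon=0$, and put $v=\ell u$. Then
$$\hat x:=\ell^2x=\frac{v(\ell-\beta v)}{1+v/\beta},\qquad \hat y:=\ell^2y=\frac{v(\ell+\gamma v)}{1-v/\gamma},\qquad G_0=\frac{1+v/\beta}{1-v/\gamma}.$$
As series in $v$, these are regular at $\ell=0$, where
$$\hat x^j=(-\beta)^jv^{2j}\Big(1-\frac j\beta v+\cdots\Big),\qquad G_0\hat y^j=\gamma^jv^{2j}\Big(1+\Big(\frac1\beta+\frac{j+1}\gamma\Big)v+\cdots\Big).$$
The lowest two coefficients of this pair have determinant $\pm(j+1)(\beta+\gamma)(\beta\gamma)^{j-1}$. So the absolute determinant of the first $2s$ coefficients in $v$ of the rescaled list tends to $s!(\beta+\gamma)^s(\beta\gamma)^{\binom s2-s}$. Undoing the scaling multiplies it by $\ell^{\binom{2s}2-4\binom s2}=\ell^s$.

Since that limit is nonzero, the span has a basis $v^k+\sum_{n\ge2s}c_{kn}(\ell)v^n$, $0\le k<2s$, with each $c_{kn}$ bounded near $\ell=0$. Dividing by $\ell^k$ gives $\psi_k=u^k+\sum_{n\ge 2s} c_{kn}\ell^{n-k}u^n$, which tends to $u^k$. ∎

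By the lemma,
$$\frac{W(\mathcal L,x^{s+\varepsilon},\dots,x^{t+\varepsilon-1})}{W(\mathcal L)}\longrightarrow W(1,u,\dots,u^{m-1},x^{s+\varepsilon},\dots,x^{t+\varepsilon-1})\Big|_{\ell=0}.\tag{7}$$
At $\ell=0$ we have $x=u-\beta u^2$. The polynomials $x^j$ ($0\le j<s+\varepsilon$) and $x^ju$ ($0\le j<s$) then form a basis of the polynomials in $u$ of degree less than $m$. Changing to this basis shows that the limit in (7) is $\Delta_{t+\varepsilon}/\Delta_{s+\varepsilon}$, where
$$\Delta_n=\Big|\det_{0\le i,j<s}[x^{n+i}]\,x^ju\Big| .$$

Now $u=\sum_{n\ge0}\mathrm{Cat}_n\beta^nx^{n+1}$, where $\mathrm{Cat}_n$ is the $n$th Catalan number. Desainte-Catherine and Viennot [DV] proved that $\det_{0\le i,j<s}(\mathrm{Cat}_{e+i+j})=\Pi(s,e)$ for $e\ge0$. Reversing the columns therefore gives $\Delta_n=\beta^{s(n-1)}\Pi(s,n-s)$ for $n\ge s$.

The limit in (7) is thus $\beta^{sd}\Pi(s,d+\varepsilon)$. Combining this with (6), Lemma 6 and $st=s^2+sd$ proves the theorem. ∎

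## 4. Proof of Theorem 3

Set $\ell=\beta\gamma$ and $q=\beta/\gamma$.

### The entries are connection coefficients

Put $S=(1+\gamma u)/(1-\beta u)$. Then $u=xS$, $y=xS^2$ and $G_\varepsilon=S^{1+\varepsilon}$. Also $S=1+\gamma xS+\beta xS^2$, so
$$S=\frac1{1-\gamma x}\,\mathrm{Cat}\Big(\frac{\beta x}{(1-\gamma x)^2}\Big),$$
where $\mathrm{Cat}(z)$ is the Catalan generating function. The standard formula $[z^k]\mathrm{Cat}(z)^r=\frac{r(2k+r-1)!}{k!(k+r)!}$ gives
$$[x^n]G_\varepsilon y^j=(2j+1+\varepsilon)\,\gamma^n\beta^{-j}\sum_{m=j}^n\frac{(n+m+\varepsilon)!\;q^m}{(n-m)!\,(m-j)!\,(m+j+1+\varepsilon)!}.\tag{8}$$

Consider the Jacobi polynomials
$$P_n(\xi)=\frac{\xi^{-\varepsilon}}{n!}\frac{d^n}{d\xi^n}\big[\xi^{n+\varepsilon}(1-\xi)^n\big]=\sum_{m=0}^n\frac{(n+m+\varepsilon)!\,(-\xi)^m}{(n-m)!\,m!\,(m+\varepsilon)!}.$$
The leading coefficient of $P_n$ is $\pm\binom{2n+\varepsilon}n$. Integration by parts gives
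$$\int_0^1\xi^{m+\varepsilon}P_j\,d\xi=\frac{(-1)^j\,m!\,(m+\varepsilon)!}{(m-j)!\,(m+j+1+\varepsilon)!},$$
where the right side is $0$ for $m<j$. Hence the $P_j$ are orthogonal for the weight $\xi^\varepsilon$ on $[0,1]$, with squared norms $1/(2j+1+\varepsilon)$.

Write $P_n(-q\xi)=\sum_jc_{nj}P_j(\xi)$. By the last two displays, (8) equals $(-1)^j\gamma^n\beta^{-j}c_{nj}$. Theorem 1 becomes
$$Z=(\beta\gamma)^{st}\gamma^{st}q^{-\binom s2}\,\mathcal D,\qquad \mathcal D=\Big|\det_{0\le i,j<s}(c_{t+i,j})\Big|.\tag{9}$$

### An $N\times N$ determinant

On polynomials $f$ of degree less than $N$, consider these $N$ functionals:

* the coefficient of $P_k$ in $f(\xi)$, for $0\le k<t$;
* the coefficient of $P_k$ in $f(-q\xi)$, for $0\le k<s$.

Their matrix on $P_0,\dots,P_{N-1}$ is block triangular, with determinant $\pm\mathcal D$. Define
$$\lambda_k(f)=\int_0^1\xi^{k+\varepsilon}f(\xi)\,d\xi,\qquad \mu_k(f)=q^{-k-\varepsilon-1}\int_{-q}^0\xi^{k+\varepsilon}f(\xi)\,d\xi,\qquad \kappa_k=\frac{(2k+1+\varepsilon)!}{k!\,(k+\varepsilon)!}.$$
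By orthogonality, the $k$th functional of the first kind is $\pm\kappa_k\lambda_k$ plus a combination of earlier $\lambda$'s. The same holds for the second kind with the $\mu$'s.

Consequently, for any polynomials $Q_n$ of degree $n$ with leading coefficients $\pm L_n$, where $L_n>0$,
$$\mathcal D=\prod_{k<t}\kappa_k\prod_{k<s}\kappa_k\prod_{n<N}\frac{\binom{2n+\varepsilon}n}{L_n}\cdot|\det M| .\tag{10}$$
Here $M$ is the matrix of $\lambda_0,\dots,\lambda_{t-1},\mu_0,\dots,\mu_{s-1}$ on $Q_0,\dots,Q_{N-1}$.

### A basis that makes $M$ block triangular

We borrow the Rodrigues formula for Jacobi–Angelesco multiple orthogonal polynomials (see [K]). Put
$$Q_{r,j}=\frac{\xi^{-\varepsilon}}{r!}\frac{d^r}{d\xi^r}\big[\xi^{r+\varepsilon+j}(1-\xi)^r(q+\xi)^r\big].$$
This polynomial has degree $2r+j$ and leading coefficient $\pm\binom{3r+\varepsilon+j}r$. As our basis we take $Q_{r,0},Q_{r,1}$ for $0\le r<s$, followed by $Q_{s,j}$ for $0\le j<d$.

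The bracket vanishes to order at least $r$ at $1$, $0$ and $-q$. So on either interval $[0,1]$ or $[-q,0]$,
$$\int\xi^{k+\varepsilon}Q_{r,j}\,d\xi=(-1)^r\binom kr\int\xi^{k+\varepsilon+j}(1-\xi)^r(q+\xi)^r\,d\xi .\tag{11}$$
This is zero for $k<r$. Order the functionals as $\lambda_0,\mu_0,\dots,\lambda_{s-1},\mu_{s-1},\lambda_s,\dots,\lambda_{t-1}$. Then $M$ is block triangular, with $s$ diagonal blocks of order $2$ and one of order $d$.

By (11), the last block has absolute determinant
$$\prod_{j<d}\binom{s+j}s\cdot\det_{0\le i,j<d}\int_0^1\xi^{s+\varepsilon+i+j}(1-\xi)^s(q+\xi)^s\,d\xi.$$

For the other blocks we use the Dixon–Anderson integral [A]. For $e_1>e_2>e_3$ and $a_1,a_2,a_3>0$, it states that
$$\int_{e_2}^{e_1}\!\!\int_{e_3}^{e_2}(\xi-\eta)\prod_{i=1}^3|(\xi-e_i)(\eta-e_i)|^{a_i-1}\,d\eta\,d\xi=\frac{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3)}{\Gamma(a_1+a_2+a_3)}\prod_{i<j}(e_i-e_j)^{a_i+a_j-1}.$$
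By (11), the absolute determinant of the $r$th block is $q^{-r-\varepsilon-1}$ times this integral, with $(e_i)=(1,0,-q)$ and $(a_i)=(r+1,\,r+\varepsilon+1,\,r+1)$. It therefore equals
$$\frac{r!^2\,(r+\varepsilon)!}{(3r+2+\varepsilon)!}\;q^r(1+q)^{2r+1}.$$

Insert these values in (10). The numerical factors group as
$$\kappa_r^2\,\frac{\binom{4r+\varepsilon}{2r}\binom{4r+2+\varepsilon}{2r+1}}{\binom{3r+\varepsilon}r\binom{3r+1+\varepsilon}r}\,\frac{r!^2(r+\varepsilon)!}{(3r+2+\varepsilon)!}=\rho_r,\qquad \kappa_{s+j}\,\frac{\binom{4s+2j+\varepsilon}{2s+j}}{\binom{3s+j+\varepsilon}s}\binom{s+j}s=\sigma_j .$$
The blocks of order $2$ also contribute $q^{\binom s2}(1+q)^{s^2}$. Substituting in (9) and writing $\gamma^{st}=\gamma^{s^2}\gamma^{sd}$ gives (2).

Formula (1) is the case $\beta=\gamma=1$, because $\int_0^1\xi^m(1-\xi^2)^s\,d\xi=2^ss!\,(m-1)!!/(m+2s+1)!!$. ∎

## 5. Vertical bones

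### Proof of Theorem 4

In this proof $s=1$, $n=t+\varepsilon$, and $x,y,z$ denote integer coordinates. Put
$$f_1=(-1,0,1),\qquad f_2=(1,-1,0),\qquad f_3=(0,1,-1).$$
Every cell satisfies
$$(j-i,\ k-j,\ i-k)=3\mathbf q-(n,n,n)+f_c$$
for a unique *colour* $c\in\{1,2,3\}$ and a unique *site* $\mathbf q=(x,y,z)\in\mathbb Z^3$ with $x+y+z=n$. The defining inequalities show that the benzel consists of all cells at sites with $x,y,z\ge0$, except at the corners $(n,0,0)$, $(0,n,0)$, $(0,0,n)$:

* if $\varepsilon=0$, these corners lack their cells of colour $2,3,1$, respectively;
* if $\varepsilon=1$, they keep only their cells of colour $1,2,3$, respectively.

This description is invariant under cycling the colours and the coordinates together.

Each tile has one cell of each colour, say at sites $\mathbf q_1,\mathbf q_2,\mathbf q_3$. Up to translation of sites there are $5\cdot3=15$ tiles. Direct substitution shows that they are the following.

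* One *block*: the right stone with $\mathbf q_1=\mathbf q_2=\mathbf q_3$.
* Nine *steps*. A step of colour $c$ has its cell of colour $c$ at $\mathbf q+\delta$ and its other two cells at $\mathbf q$. Either $\delta=f_{c'}$ with $c'\ne c$, giving a bone, or $\delta=-f_c$, giving a left stone.
* Five *forks*. Here $(\mathbf q_1,\mathbf q_2,\mathbf q_3)$ is obtained by adding a common base vector to one of
$$(100,\,010,\,001),\qquad(110,\,011,\,101),\qquad(110,\,020,\,101),\tag{12}$$
or to one of the two cyclic images of the third pattern. (We write $110$ for $(1,1,0)$, and so on.) The first two forks are right stones and the other three are bones. The sites of a fork are nonnegative exactly when its base is.

**Every tiling has exactly $\varepsilon$ forks.** Let a tiling have $R$ right stones, $L$ left stones and $B$ bones, with $F$ forks among all these tiles. Assign the value $-f_c\cdot\mathbf q$ to the cell of colour $c$ at $\mathbf q$. Blocks then have total value $0$, bone steps $1$, left stones $2$, stone forks $3$ and bone forks $4$. Each complete site has total $0$ and each corner has total $n$. Hence
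$$B+2L+3F=3n .$$

By the theorem of Conway and Lagarias [CL], $R-L$ is the same for all stones-and-bones tilings of a simply connected region. Since $R+L+B$ is also fixed, so is $B+2L$. The monomials in Theorem 2 show that $B+2L=3t$. Thus $F=\varepsilon$.

**Three paths.** Draw each step as an arrow $\mathbf q\to\mathbf q+\delta$ of its colour. Along an arrow of colour $c$, the value $-f_c\cdot\mathbf q$ increases, so there are no cycles of one colour.

Call a cell *single* if no other cell of its tile lies at its site. When $\varepsilon=0$, count the three missing cells as single too. Every single cell is a missing cell, a cell of a fork, or the head of an arrow. An arrow of colour $c$ leaves a site exactly when the other two cells there form a pair within a step; the cell of colour $c$ is then single.

So the single cells of each colour lie on directed paths, possibly of length zero. These start at a missing cell or a fork. They end at a site with three single cells or, if $\varepsilon=1$, at a corner. Since $F=\varepsilon$, there is exactly one path of each colour. We obtain:

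* for $\varepsilon=0$, three paths from the corners to a common site, otherwise disjoint;
* for $\varepsilon=1$, a fork and three disjoint paths from its sites to the corners.

Conversely, every such configuration gives a tiling when the unused sites are filled with blocks.

Let $\Lambda(x,y)$ be the total weight of paths of colour $1$ from $(0,0,n)$ to $(x,y,z)$. In the coordinates $(x+y,y)$, their steps are those of (3) with $\beta=1$. Put $X=u/V$ and regard $V$ as a series in $X$. The $g_1$ case of (5) gives
$$\Lambda(x,y)=[X^x]\,V^{y+1}.$$

We also need Good's inversion formula [G]. If $X_i=\tau_i\phi_i(\mathbf X)$ for each $i$, then
$$\sum_{\mathbf m}\boldsymbol\tau^{\mathbf m}[\mathbf X^{\mathbf m}]\,\Phi\prod_i\phi_i^{m_i}=\frac{\Phi}{\det(\delta_{ij}-\tau_i\partial_j\phi_i)},$$
with the right side evaluated at the solution $\mathbf X(\boldsymbol\tau)$. Taking $(\phi_1,\phi_2,\phi_3)=(V(X_3),V(X_1),V(X_2))$ and all $\tau_i=\tau$ gives
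$$\sum_{x,y,z\ge0}\tau^{x+y+z}\,\big([X^x]\Phi_1V^y\big)\big([X^y]\Phi_2V^z\big)\big([X^z]\Phi_3V^x\big)=\frac{\Phi_1\Phi_2\Phi_3}{1-\theta^3}.\tag{13}$$
On the right, $X=\tau V$, which is the relation $\tau=u/V^2$. We have also used $\tau\,dV/dX=d\log V/d\log X=\theta$.

**The case $\varepsilon=0$.** If intersections are allowed, the triples of paths ending at $(x,y,z)$ have weight $\Lambda(x,y)\Lambda(y,z)\Lambda(z,x)$. By (13), they contribute $V^3/(1-\theta^3)$.

The coordinate $y$ weakly increases along colour $2$ and weakly decreases along colour $3$. If these two paths meet before their common end, both keep $y$ constant from then on, so both use only the step $f_1$. Hence they meet early exactly when both have last step $f_1$.

Index such triples by the shared penultimate site $(x,y,z)$. Their weight is $\Lambda(x-1,y)\Lambda(y,z)\Lambda(z,x)$, so they contribute $XV^3/(1-\theta^3)$. The three cyclic versions of this event are mutually exclusive, because a path has only one last step. The total is $V^3(1-3X)/(1-\theta^3)$, as claimed.

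**The case $\varepsilon=1$.** In every fork, $\mathbf q_2$ has a larger $y$-coordinate than $\mathbf q_3$. By the same monotonicity, the paths of colours $2$ and $3$ cannot meet. By cyclic symmetry, all three paths are automatically disjoint.

Reversing a path and interchanging $x$ and $z$ shows that paths of colour $1$ from $(x,y,z)$ to $(n,0,0)$ have total weight $\Lambda(z,y)$. For colours $2$ and $3$ the corresponding weights are $\Lambda(x,z)$ and $\Lambda(y,x)$. The forks (12) with base $(x,y,z)$ therefore give, respectively,
$$\begin{aligned}&\Lambda(z,y)\,\Lambda(x,z)\,\Lambda(y,x)&&(x+y+z=t),\\ &\Lambda(z,y+1)\,\Lambda(x,z+1)\,\Lambda(y,x+1)&&(x+y+z=t-1),\\ &\Lambda(z,y+1)\,\Lambda(x,z)\,\Lambda(y,x+1)&&(x+y+z=t-1).\end{aligned}$$
By (13), the total is $(V^3+\tau V^6+3\tau V^5)/(1-\theta^3)$. Since $\tau V^2=u$, this is the claimed series. ∎

At $\ell=1$ the two series give $3,18,142,\dots$ and $10,84,724,\dots$. At $\ell=0$ the second gives $7,33,164,864,\dots$. These values agree with the tables in [P].

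### Proof of Corollary 5

Put $c=1+\ell$ and $v=u/(1-u)$. Then
$$V=1+cv,\qquad\theta=\frac{cv(1+v)}{1-cv^2},\qquad\frac{d\log\tau}{d\log u}=\frac{(1-\theta)(1-cv^2)}V .$$
Changing variables from $\tau$ to $u$ in the coefficient extraction gives
$$Y_{\varepsilon,t}=[u^t]\ \frac{V^{2t}\,(1-cv^2)\,E_\varepsilon}{1+\theta+\theta^2},\qquad E_0=V(V-3u),\quad E_1=V^2(1+3u+uV).\tag{14}$$

(a) For $\ell=0$ and $\varepsilon=0$, the factor $1-3u+3u^2$ cancels in (14). Writing $1-2u=(1-u)-u$, we get
$$Y_{0,t}(0)=[u^t]\frac{(1-2u)^3}{(1-u)^{2t+4}}=\sum_{k=0}^3(-1)^k\binom3k\binom{3t}{t-k}=\frac{(t+3)(t-1)(t-2)\,(3t)!}{t!\,(2t+3)!}.$$
Setting $t=n-2$ gives the stated formula.

(b) Expand the expression in (14) in powers of $c$, using $V^{2t}=\sum_j\binom{2t}jc^jv^j$. The remaining factor does not depend on $t$, and its coefficients lie in $\mathbb Z[v]+u\mathbb Z[v]$. This module equals $\mathbb Z[v]+\mathbb Zu$, because $uv=v-u$.

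For $t\ge2$ we have $[u^t]1=[u^t]u=0$, and $[u^t]v^m=\binom{t-1}{m-1}$ for $m\ge1$. Therefore
$$Y_{\varepsilon,t}(\ell)=\sum_{k\ge0}\pi_k(t)\,(1+\ell)^k\qquad(t\ge2),$$
where each $\pi_k$ is an integer-valued polynomial. If $p$ divides $1+\ell$, this series converges uniformly for $t\in\mathbb Z_p$, so its sum is continuous.

(c) The unweighted statement is (b) with $\ell=1$ and $p=2$. If every stone has weight $3$, the count is $3^{R-L}Y_{\varepsilon,t}(9)$. Here
$$R-L=(R+L+B)-(B+2L)=\binom{t+\varepsilon+2}2-1-\varepsilon-3t$$
is an integer-valued polynomial in $t$. The map $m\mapsto3^m$ extends continuously to $\mathbb Z_2$, so the claim follows from (b) with $\ell=9$ and $p=2$. ∎

## References

[A] G. W. Anderson, *A short proof of Selberg's generalized beta formula*, Forum Math. 3 (1991), 415–417.

[BCL] S. H. Byun, M. Ciucu, Y.-L. Lee, *Propp's benzels and Lai's nearly symmetric hexagons with holes*, Electron. J. Combin. 32(4) (2025), P4.35; arXiv:2406.18419.

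[CL] J. H. Conway, J. C. Lagarias, *Tiling with polyominoes and combinatorial group theory*, J. Combin. Theory Ser. A 53 (1990), 183–208.

[DFLPY] C. Defant, L. Foster, R. Li, J. Propp, B. Young, *Tilings of benzels via generalized compression*, arXiv:2403.07663.

[DLPY] C. Defant, R. Li, J. Propp, B. Young, *Tilings of benzels via the abacus bijection*, Combinatorial Theory 3(2) (2023); arXiv:2209.05717.

[DV] M. Desainte-Catherine, G. Viennot, *Enumeration of certain Young tableaux with bounded height*, in Combinatoire énumérative, Lecture Notes in Math. 1234 (1986), 58–67.

[GV] I. Gessel, G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985), 300–321.

[G] I. J. Good, *Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes*, Proc. Cambridge Philos. Soc. 56 (1960), 367–380.

[K] V. A. Kalyagin, *On a class of polynomials defined by two orthogonality relations*, Math. USSR-Sb. 38 (1981), 563–580.

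[P] J. Propp, *Trimer covers in the triangular grid: twenty mostly open problems*, arXiv:2206.06472 (version of January 2024).
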